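\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Punctual Mining:\\ Defeating Selfish Mining at the Exact Price of Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish mining lets a minority pool take more than its share of Bitcoin's blocks. It was recently shown that the other miners can deter it without changing blocks or rewards, provided that they all see each block at the same moment. When blocks take time to travel, an attacker can time its releases so as to divide the defenders.

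We settle the problem in the standard bounded-delay model, to first order in the delay. Let $\lambda$ be the block rate and $\Delta$ the delay bound. We give a fork-choice rule, punctual mining, that uses only the block tree, block hashes and local arrival times. For every $\alpha<1/2$ and all sufficiently small $\lambda\Delta$, the rule reaches consensus, and an attacker that holds a fraction $\alpha$ of the mining power and controls the network obtains at most a fraction
\[
\alpha+\alpha(1-\alpha)^2\lambda\Delta+O\big((\lambda\Delta)^2\big)
\]
of the chain. Hence punctual mining is an $O(\lambda\Delta)$-Nash equilibrium, even against spying coalitions. We also prove that the coefficient $\alpha(1-\alpha)^2$ is optimal: every fork-choice rule that wastes a vanishing fraction of blocks concedes it.
\end{abstract}

\section{Introduction}

Bitcoin~\cite{nakamoto} is meant to pay each miner in proportion to its mining power. Eyal and Sirer~\cite{ES} showed that it does not. A pool that hides its blocks and releases them at the right moments makes the others waste their work, and earns more than its share.

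Zhang, Li, Li, Kong and Deng~\cite{insightful} looked at this attack from the side of the victims. They asked whether miners can defend themselves by strategy alone, and which equilibrium results. Their defender plants a spy in the selfish pool, and their game gives each pool two strategies. In that game honest mining is an equilibrium exactly when no pool exceeds $1/3$. Mueller-Frank, Pan and Tamuz~\cite{MPT} recently allowed all strategies and reached $1/2$, with a rule called inertial mining.

Both works assume that a published block reaches everybody at once. This matters, because the defences work by refusing blocks that come late. If blocks take up to $\Delta$ to spread, any deadline can be met at some miners and missed at others. The defenders then disagree, and the stubbornness that protected them now prolongs the split. The longest chain rule heals such splits, but it does so by accepting late blocks. This leads to the following questions.

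\begin{center}
\textit{Can miners defeat selfish mining by fork choice alone when the attacker controls the network?\\ And how large an advantage must they concede?}
\end{center}

\subsection{Our Contributions}

We propose \emph{punctual mining} (Section~\ref{sec:rule}). It leaves blocks and rewards as they are, and it needs no spies, timestamps, synchronized clocks or public randomness. In the absence of forks it is the Bitcoin protocol.

Our main result (Theorem~\ref{thm:main}) holds for every attacker with power $\alpha\le\alpha_0<1/2$, once $\lambda\Delta$ is below a constant that depends on $\alpha_0$. The attacker sees everything, uses any strategy and chooses all delays. Still, the honest miners agree on a growing chain, this chain is also the longest one in the long run, and the attacker's share of it is at most
\[
\alpha+\alpha(1-\alpha)^2\lambda\Delta+O\big((\lambda\Delta)^2\big).
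\]
Under the longest chain rule the same attacker can obtain $\alpha/(1-\alpha)$, however small the delay~\cite{ES}. It follows that punctual mining is an $O(\lambda\Delta)$-Nash equilibrium of the mining game with unrestricted strategies (Corollary~\ref{cor:nash}).

The first-order term has a simple meaning. A fraction $(1-\alpha)^2\lambda\Delta$ of all blocks is lost in accidental forks between honest miners, and the attacker's share rises accordingly. To first order, it gains nothing else. We then show that this term cannot be removed or reduced by any fork-choice rule that wastes few blocks (Theorem~\ref{thm:lower}). Together, the two theorems determine the best possible chain quality to first order in $\lambda\Delta$.

The results are asymptotic. Our bound on $\lambda\Delta$ is extremely small, and we make no claim about Bitcoin's present parameters.

\subsection{Related Work}

Optimal attacks on the longest chain rule, and the power at which they become profitable, are studied in~\cite{SSZ,KKKT,SNS}. Early defences raised this threshold by uniform tie-breaking~\cite{ES}, by unforgeable timestamps~\cite{heilman}, or by discounting blocks that arrive late~\cite{PoP}. Zhang and Preneel~\cite{metrics} evaluated the proposals for better chain quality and found that none of them achieves the ideal.

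The closest work is~\cite{MPT}. Inertial mining is an exact equilibrium for all powers below $1/2$, in a model with no delay and with a public randomization device. In that model all honest miners always mine on the same block, and the proof treats them as one player. Our main difficulty is that they cannot be treated so.

FruitChains~\cite{fruit} and Colordag~\cite{colordag} obtain approximate equilibria under delay by changing the block structure and paying for work that is not on a single chain. Our lower bound does not apply to them, and it identifies what is lost by keeping Bitcoin's blocks and rewards. The advantage that delay gives to large miners under Bitcoin's own rule is computed approximately in~\cite{rich}.

We borrow several ideas. Our rule descends the block tree as GHOST does~\cite{ghost}. It penalizes lateness as in~\cite{PoP}, lets competing blocks harm each other in the spirit of Bahack's fork punishment~\cite{bahack}, and breaks ties by a joint hash as in~\cite{decor}. Its cancelling votes resemble the Boyer--Moore majority algorithm~\cite{BM}. The network model is that of~\cite{GKL,PSS,dembo}, and our potential function is a relative of the ``reach'' of~\cite{ouroboros}. The attack in our lower bound hides among honest blocks, as does the one in~\cite{BW}.

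\section{Preliminaries}

\subsection{Proof of Work}

Blocks are found at the times of a Poisson process. We choose the unit of time so that $\lambda=1$, and so $\Delta>0$ stands for $\lambda\Delta$. Each block is independently \emph{adversarial} with probability $\alpha$ and \emph{honest} with probability $\beta=1-\alpha$. It names one parent, chosen before the block is found, so the blocks form a tree rooted at the genesis block. The \emph{branch} of a block consists of the block and its descendants.

For each pair of siblings, an independent fair coin decides which one \emph{beats} the other. The coin is tossed when the second sibling is found, and anyone who holds both can read it. In practice it is one bit of a hash of the pair.

\subsection{The Network and the Adversary}

A block $B$ is \emph{published} at the first time $p(B)$ at which an honest miner holds it. An honest block is therefore published when it is found. Every honest miner receives $B$ during $[p(B),p(B)+\Delta]$, and not before its parent. A miner's \emph{view} consists of the blocks it holds, their coins and their arrival times.

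The adversary knows the whole past. It chooses the parents of its own blocks, whether and when to publish them, all delivery times, and even which honest miner finds each honest block. The number of honest miners is arbitrary.

\subsection{Fork Choice and Revenue}

A \emph{fork-choice rule} tells a miner on which block to mine, given its view, the time and private randomness. The path from the genesis block to that block is the miner's \emph{chain}. If the honest miners' chains converge to one infinite chain, we call it the \emph{limit chain}, and we call all other blocks \emph{orphans}. As in~\cite{ES,insightful,MPT}, a miner's revenue is its long-run share of the limit chain.

\section{Punctual Mining Strategy}

\subsection{The Strategy}\label{sec:rule}

The rule has an integer parameter $N$ and a time window $W=M\Delta$ with $M\ge10$. Put
\[
K=2N,\qquad \omega(k)=(16N)^{N+2-k}\ \text{ for }1\le k\le N,\qquad \omega(k)=0\ \text{ for }k>N.
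\]
The \emph{guards} of a block are its $N$ nearest proper ancestors, or all of them if there are fewer. Fix a view, write $a(B)$ for the arrival time of $B$, and let $P$ be a block with children. The miner scores these children in four steps. All quantities are relative to $P$.

\medskip\noindent\textbf{Step 1: adjusted times.} Let $a_P$ be the arrival time of the first child of $P$. Let $f_P$ be the first time at which some guard of $P$ has two children in the view, or $\infty$ if there is no such time. For $B$ in the branch of a child $X$, put
\[
\tau(B)=\max\Big\{a(B),\ \max_{Y\text{ beats }X}\big[\min(a_P,f_P)+3W-(a(Y)-a_P)\big]\Big\},
\]
where $Y$ ranges over the children of $P$ in the view.

\medskip\noindent\textbf{Step 2: weights.} Let $\nu(s)$ be the number of descendants of $P$ with adjusted time at most $s$. A descendant $B$ has weight
\[
w(B)=\frac1W\int_{\tau(B)}^{\tau(B)+W}\omega(\nu(s))\,ds ,
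\]
and it \emph{casts} this weight at a uniform rate during $[\tau(B),\tau(B)+W]$.

\medskip\noindent\textbf{Step 3: credits.} Each child $X$ has an account $S_X(s)$ for $s\ge\tau(X)$. It opens at $-K\,L(\tau(X))$, where
\[
L(s)=\max\big\{0,\ \max\{S_Y(s):\tau(Y)<s\}\big\}.
\]
From then on it gains $1$ for each unit of weight cast by the branch of $X$, and loses $K$ for each unit cast by other descendants of $P$. The \emph{credit} of $X$ is $c(X)=S_X(\infty)$.

\medskip\noindent\textbf{Step 4: scores.} The \emph{score} of $X$ is $c(X)$ plus the number of blocks in its branch.

\medskip
A punctual miner starts at the genesis block and moves to a child of highest score for as long as that score is positive. It mines on the block where it stops. It publishes its own blocks at once and relays all others. An only child has score at least $1$, so without forks this is the Bitcoin protocol.

Each step has a purpose. The scores depend continuously on arrival times, so there is no deadline on which to split the miners. The attacker can still arrange a near tie, but weights fall so fast that one uncontested honest block decides it. The attacker can contest that block by releasing one of its own, but votes against a branch count $K$ times, so the released block is lost too. Step 1 makes one exception: when no other fork is near, the coin lets one of two simultaneous siblings survive. This is what makes an accidental fork cost only one block.

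\subsection{Locks}

Fix $\alpha_0<1/2$ and assume $\alpha\le\alpha_0$. Put
\[
\gamma=1-2\alpha_0,\qquad \eps=\gamma/20,\qquad V=5W,
\]
and assume $\eps N>3$. A block $B$ is \emph{settled} from time $p(B)+V$ on. A block is \emph{quiet} at time $t$ if all its descendants published before $t$ are settled. The following facts hold in every view.

\begin{itemize}
\item[(F1)] $S_X(s)+S_Y(s)\le0$ for distinct children $X,Y$. This is true when the later account opens, and every unit of weight lowers the sum.
\item[(F2)] Weight is a nonincreasing function of adjusted time. The $k$th descendant in order of adjusted time has weight at most $\omega(k)$.
\item[(F3)] We have $\tau(B)\le\max\{a(B),a_P+3W\}\le p(B)+\Delta+3W$, so a settled block has cast all its weight. A block that arrives at or after $a_P+3W$ has $\tau=a$ and changes no other adjusted time. Thus if $P$ is quiet at $t$, later arrivals do not alter the accounts up to time $t$.
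\end{itemize}

\begin{lemma}\label{lem:cont}
Let $M$ be large enough in terms of $N$ and $\eps$. Take the blocks published up to some time, and compute credits from their arrival times at two different honest miners. The two credits of any block differ by at most $\eps$.
\end{lemma}

The proof is in Appendix~\ref{app:cont}. We fix such an $M$.

\begin{lemma}\label{lem:crit}
In some view, let $B$ lie in the branch of a child $X$ of $P$, and let $s=\tau(B)$. Suppose that $S_X(s)\ge-N-1$, that $\nu(s+W)\le N$, and that no descendant of $P$ outside this branch has adjusted time in $(s-W,s+W]$. Then $c(X)\ge3N$, and every other child has credit at most $-3N$.
\end{lemma}

\begin{proof}
Let $k=\nu(s+W)$. Then $w(B)\ge\omega(k)\ge256N^2$. By (F2), the weight cast after time $s$ from outside the branch is at most $\sum_{j>k}\omega(j)\le\omega(k)/(8N)$. Hence $c(X)\ge-N-1+\frac34\omega(k)\ge3N$. The last claim follows from (F1).
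\end{proof}

\begin{lemma}\label{lem:lock}
Let $B$ be published at time $t$ and lie in the branch of a child $X$ of $P$. Suppose that at most $N$ descendants of $P$ are published before $t+V$, and that one of the following holds.
\begin{itemize}
\item[(a)] $B=X$, and no other child of $P$ is published before $t+V$.
\item[(b)] $B=X$, no descendant of $P$ is published before $t-\Delta$, no guard of $P$ has two children published before $t$, and $X$ beats every other child published before $t+V$.
\item[(c)] $B$ is honest, $P$ is quiet at $t$, and no other descendant of $P$ is published in $[t,t+V)$.
\end{itemize}
Then the conclusion of Lemma~\ref{lem:crit} holds in every honest view that contains $B$.
\end{lemma}

In these cases we say that $X$ is \emph{locked} from time $t+V$ on.

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:crit}. In all three cases $\tau(B)=a(B)\le t+\Delta$ by (F3). Blocks published from $t+V$ on arrive after $\tau(B)+W$.

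In case (a), the account of $X$ opens first, at $0$, and nothing else needs checking. In case (b), we have $a(X)\le a_P+2\Delta$ and $f_P\ge t\ge a_P-\Delta$. So every block in the branch of a child that $X$ beats has adjusted time at least $a_P+3W-3\Delta>a(X)+W$. Again the account of $X$ opens first.

In case (c), all earlier weight has been cast by time $t$. If $X\ne B$, the finder of $B$ gave $X$ a positive score, and hence a credit above $-N$. By Lemma~\ref{lem:cont}, $S_X(\tau(B))\ge-N-1$ in every view. If $X=B$, the finder stopped at $P$, so it gave every child a credit of at most $-1$. These credits are negative in every view, and the account of $B$ opens at $0$.
\end{proof}

\subsection{The Epoch Process}

We now define a potential that returns to zero quickly, whatever the adversary does.

Call $P$ \emph{old} once it has $N$ settled descendants. By (F2) and (F3), all blocks of positive weight have then reached every miner and cast their weight. So each miner's credits at $P$ never change again, and any child that it receives later gets the credit $-KL(\infty)\le0$. Let $b(X)$ be the credit that one fixed honest miner gives, or will give, to the child $X$. By Lemma~\ref{lem:cont}, every miner's credit is within $\eps$ of $b(X)$. If $P$ is not old but has a locked child, put $b=3N$ for that child and $b=0$ for the others.

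In both cases let $v(X)$ be $b(X)$ plus the number of settled blocks in the branch of $X$. The \emph{margin} of $P$ is
\[
\mu(P)=\max\Big\{0,\ \max_X\Big[v(X)-\max\big(0,\max_{Y\ne X}v(Y)\big)\Big]-2\eps\Big\}.
\]
If $P$ is not old and has no locked child, put $\mu(P)=0$. When $\mu(P)>0$, the maximizing child is the \emph{leader}. Two facts follow from the definition.

\begin{itemize}
\item[(M1)] If $\mu(P)$ exceeds the number of published but unsettled descendants of $P$, every honest miner that reaches $P$ moves to the leader.
\item[(M2)] The margin changes only when a descendant settles. It then rises by at least $1$ if that block is in the leader's branch. Otherwise it falls by at most $1$, and the leader can be displaced only if $\mu(P)\le1$. Acquiring a locked child or becoming old never lowers the margin or displaces the leader.
\end{itemize}

The \emph{trunk} starts at the genesis block, follows leaders, and ends at the first block of margin $0$. Let $|P|$ be the number of descendants of $P$ found so far, including hidden ones, and let $u(P)$ be the number of those that are not settled. Define
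\[
\rho(P)=u(P)-\mu(P)+\eps|P|,\qquad \rho=\max\{\rho(P):P\text{ on the trunk}\}.
\]
The last block of the trunk shows that $\rho\ge0$.

\begin{lemma}\label{lem:pot}
(a) A settlement does not increase $\rho$. Finding a block increases it by at most $1+\eps$.

(b) Let an honest block $H$ be found at time $t$, and let the next block be found at $t'$. Let $R$ be quiet at both times. Suppose that throughout $[t,t')$ the trunk passes through $R$ and $\mu(P)>u(P)$ for every proper ancestor $P$ of $R$. Then $\rho(t'-)\le\max\{0,\ \rho(t-)-1+5\eps\}$.
\end{lemma}

\begin{proof}
Primes denote the later values. For a block $Q$ on the later trunk, let $P$ be the last block of the earlier trunk that is $Q$ or an ancestor of $Q$. We always have
\begin{equation}\label{eq:inherit}
\rho'(Q)\le u'(P)+\eps|P|'-\mu'(Q).
\end{equation}

(a) The second claim is clear. For the first, if $Q=P$ then $\rho'(P)\le\rho(P)$ by (M2). If $Q\ne P$, then either $\mu(P)=0$, or $\mu(P)\le1$ and a descendant of $P$ has settled. In both cases $u'(P)\le u(P)-\mu(P)$, and \eqref{eq:inherit} gives $\rho'(Q)\le\rho(P)$.

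(b) By (M1), $H$ descends from every block of the earlier trunk. It settles by $t'$, and $\rho'(H)=0$. So let $Q\ne H$. Let $j$ be the number of other descendants of $P$ that settle between $t$ and $t'$. Then $u'(P)=u(P)-j$ and $|P|'=|P|+1$. There are three cases.

If $j\ge\mu(P)+1$, then \eqref{eq:inherit} gives $\rho'(Q)\le\rho(P)-1+\eps$.

If $j<\mu(P)+1$ and $\mu(P)>0$, the leader at $P$ is unchanged and $\mu'(P)\ge\mu(P)+1-j$. Then $Q=P$, and the same bound holds.

Finally, let $\mu(P)=0$ and $j=0$. Then $P$ lies in the branch of $R$, so $H$ is the only descendant of $P$ published in $[t,t')$. Let $P_1$ be an ancestor of $H$ in the branch of $P$, and let $X$ be its child towards $H$. We claim that $X$ now leads with margin at least $1-4\eps$. If $P_1$ was not old, this follows from Lemma~\ref{lem:lock}(c). If it was old and $X\ne H$, the finder chose $X$. So $v(X)$ was at least $\max(0,v(Y))-2\eps$ for every other child $Y$, and it has since risen by $1$. If it was old and $X=H$, the finder stopped at $P_1$. So all earlier children have $b<0$ and $v\le\eps$, whence $b(H)=0$ and $v(H)=1$. This proves the claim. Thus $Q$ is one of these ancestors, and \eqref{eq:inherit} gives $\rho'(Q)\le\rho(P)-1+5\eps$.
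\end{proof}

We divide time into \emph{epochs}. The first begins at time $0$. An epoch ends, and the next begins, at the first settlement time at which $\rho=0$ and at least one block has been found in the epoch. Let $B_1,\dots,B_Z$ be the blocks found in an epoch, in order.

At the start of an epoch, the last block $T$ of the trunk has no descendants, not even hidden ones. We call it the \emph{anchor}. Each proper ancestor $P$ of $T$ satisfies
\begin{equation}\label{eq:secure}
\mu(P)-u(P)\ge\eps\max\{N,|P|\}.
\end{equation}
For $|P|\ge N$ this holds because $\rho(P)\le0$. For $|P|<N$, the block $P$ has positive margin and is not old, so it has a locked child and $\mu(P)-u(P)\ge3N-2\eps-|P|$. In particular, all honest miners mine on $T$.

While $\mu(P)-u(P)$ is positive, it falls by at most $1$ per block found, and at no other time. So $P$ keeps its leader, and every miner follows that leader, for as long as fewer than $\eps\max\{N,|P|\}$ new blocks have been found.

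\begin{lemma}\label{lem:tail}
There are $C_0,c_0>0$, depending only on $\eps$, such that if $V(1+1/\eps)\le\eps$, then $\Pr[Z\ge n]\le C_0e^{-c_0n}$ for all $n$. This holds conditionally on the history up to the start of the epoch, or up to the finding of any one of $B_1,B_2,B_3$.
\end{lemma}

\begin{proof}
Let $R$ be the block closest to the genesis, among $T$ and its ancestors, that has $|R|\le n/\eps$ at the start of the epoch. By \eqref{eq:secure}, $R$ satisfies the trunk condition of Lemma~\ref{lem:pot}(b) until $B_n$ is found. During this period $R$ has at most $n(1+1/\eps)$ descendants. So the times at which it is not quiet form a predictable set of length at most $\eps n$. The number $J$ of blocks found at such times is dominated by a Poisson variable of mean $\eps n$.

Suppose $Z\ge n$, and let $I$ of the blocks $B_1,\dots,B_{n-1}$ be adversarial. Lemma~\ref{lem:pot}(b) applies to all but at most $I+2J$ of these $n-1$ blocks. Each application lowers $\rho$ by $1-5\eps$, because reaching $0$ would end the epoch. Hence
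\[
0\le(1+\eps)(I+2J)-(1-5\eps)(n-1-I-2J),
\]
which gives $I+2J\ge(\frac12-2\eps)(n-1)$. So $I\ge(\frac12-6\eps)(n-1)$ or $J\ge2\eps(n-1)$. Since $\alpha\le\frac12-10\eps$, both events are exponentially unlikely. Conditioning on at most three blocks changes $I$ and $J$ by at most $3$.
\end{proof}

Next we account for the orphans of a typical epoch. An epoch is \emph{fresh} if each guard of $T$ has only one child, hidden ones included, when the epoch starts. Otherwise it is \emph{stale}. An \emph{alert} is the publication of a block found in the epoch, or the moment (possibly before the epoch) at which a guard of $T$ gets its second published child. A block is \emph{hasty} if it is found less than $V$ after an alert. The epoch is \emph{regular} if $Z<\eps N$ and no block is hasty, except that $B_2$ may be hasty in a fresh epoch.

Two kinds of fork need names.
\begin{itemize}
\item There is a \emph{natural fork} if $B_1$ and $B_2$ are both honest children of $T$. This requires $B_2$ to be found within $\Delta$ of $B_1$, so it has probability at most $\beta^2\Delta$.
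\item There is a \emph{duel} at a block $Q$ in the branch of $T$ if, at the moment its second child is found, exactly one of its two children is honest and no guard of $Q$ has two published children. The duel is \emph{won} if the adversarial child beats the honest one, and \emph{lost} otherwise. Whether a duel occurs is determined before its coin is tossed.
\end{itemize}

In a regular epoch, the next anchor $T'$ lies in the branch of $T$ by \eqref{eq:secure}. We call the chain from $T$ to $T'$ the \emph{path}. For $Q\ne T'$ on the path, let $Q^+$ be its child on the path. A descendant of $Q$ \emph{hangs off} $Q$ if it is not in the branch of $Q^+$. Let $o_H(Q)$ and $o_A(Q)$ count the honest and adversarial blocks that hang off $Q$.

\begin{lemma}\label{lem:regular}
In a regular epoch, every duel takes place on the path. For each $Q\ne T'$ on the path:
\begin{itemize}
\item[(a)] if $Q=T$ and there is a natural fork, then $o_H(Q)=1$;
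\item[(b)] if there is a lost duel at $Q$, then $o_H(Q)=0$ and $o_A(Q)\ge1$;
\item[(c)] if there is a won duel at $Q$, then $o_H(Q)\le o_A(Q)+1$;
\item[(d)] in all other cases, $o_H(Q)\le o_A(Q)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:regular}. In words, the adversary pays one block of its own for each honest block that it destroys, unless it bets on a fair coin.

\subsection{The Fairness Theorem}

\begin{theorem}\label{thm:main}
For every $\alpha_0<1/2$ there are constants $N,M,C$ and $\Delta_0>0$ with the following property. Let $\Delta\le\Delta_0$ and $\alpha\le\alpha_0$, and let the honest miners mine punctually. Then against every adversary, almost surely:
\begin{itemize}
\item[(a)] The limit chain exists and grows at rate at least $(1-2\alpha_0)/4$. At time $t$, every honest miner's chain is a prefix of it, apart from the last $O(\log t)$ blocks.
\item[(b)] Every block of the limit chain eventually lies on every longest chain.
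\item[(c)] The adversary's share of the first $m$ blocks of the limit chain has limit superior, as $m\to\infty$, at most $\alpha+\alpha(1-\alpha)^2\Delta+C\alpha\Delta^2$.
\end{itemize}
\end{theorem}

At the end of an epoch, let $n$ be the number of blocks found so far, and let $\ell$ be the length of the chain to the new anchor. Let $o_H$ and $o_A$ count the honest and adversarial blocks that are not on this chain. Let $z$ count the blocks that do not descend from the anchor of the epoch in which they were found. Put
\[
\theta=1+\gamma,\qquad \Psi=o_H-\theta\,o_A+z .
\]
The theorem will follow from one inequality.

\begin{proposition}\label{prop:drift}
For suitable $N,C,\Delta_0$ and $\kappa=\beta^2\Delta+C\Delta^2$, almost surely $\Psi\le\kappa\ell+o(n)$.
\end{proposition}

\begin{proof}
We study one epoch, conditionally on the history before it. Write $\partial\Psi$ and $\partial\ell$ for the increments over the epoch. Below, $C_\eps$ denotes constants that depend only on $\eps$, while $O(\cdot)$ may also depend on $N$ and $M$. By \eqref{eq:secure}, the chain changes only among the descendants of a block that had at most $Z/\eps$ of them at the start. So both increments are at most $C_\eps Z$ in absolute value.

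\emph{Regular epochs.} Let $\mathcal N$ be the event of a natural fork. Let $\mathcal B$ be the event that there is no natural fork and $T,B_1,\dots,B_Z$ is not a chain. Let $\xi$ be the number of duels won minus the number lost. Then $\E\xi=0$, since the coins are fair and $\E Z<\infty$. Put
\[
G=\one_{\mathcal N}+\big(1+\tfrac\gamma2\big)\xi-\tfrac\gamma2\one_{\mathcal B}.
\]
In a regular epoch, Lemma~\ref{lem:regular} bounds $o_H(Q)-\theta o_A(Q)$ as follows. It is at most $1$ at a natural fork. It is at most $1=(1+\frac\gamma2)-\frac\gamma2$ at a won duel, and at most $-\theta=-(1+\frac\gamma2)-\frac\gamma2$ at a lost one. It is at most $-\gamma$ at any other $Q$ with a block hanging off it. A block that does not descend from $T$ is adversarial and contributes $1-\theta=-\gamma$. On $\mathcal B$, some block of the epoch is off the path. Hence $\partial\Psi\le G$ in a regular epoch, and in general
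\begin{equation}\label{eq:G}
\E\,\partial\Psi\le\beta^2\Delta-\tfrac\gamma2\Pr[\mathcal B]+C_\eps\,\E[Z;\text{irregular}].
\end{equation}

\emph{Irregular epochs.} Let $\mathcal D$ be the event that for some $k\le\min(3,Z)$ one of two things happens:
\begin{itemize}
\item an earlier block of the epoch is unpublished when $B_k$ is found; or
\item $T,B_1,\dots,B_k$ is not a chain and $B_1,\dots,B_k$ does not begin with a natural fork.
\end{itemize}
Let $\sigma$ be the least such $k$. The second alternative implies $\mathcal B$. The first implies $\mathcal B$ if $B_k$ is honest, which has probability $\beta\ge\frac12$. So $\Pr[\mathcal D]\le2\Pr[\mathcal B]$.

In a fresh epoch, let $\mathcal E$ be the event that $B_2$ and $B_3$ are both hasty. Its probability is at most $2V^2$. In a stale epoch, let $\mathcal E$ be the event that one of $B_1,B_2,B_3$ is hasty. Its probability is at most $(N+2)V$.

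Suppose that the blocks found so far in the epoch are $B_1$, or $B_1$ and $B_2$, and that they form a chain from $T$ or a natural fork. Suppose that they all settle before another block is found. Then the epoch has ended, unless it is stale and $B_2$ is hasty. Indeed, Lemma~\ref{lem:lock}(a) or (b) supplies locks at $T$ and, in a chain, at $B_1$. At the proper ancestors of $T$, each new block has added $1+\eps$ to $\rho(P)$ and then removed at least $2$. So $\rho=0$.

Consequently, outside $\mathcal D\cup\mathcal E$ the epoch is regular, $Z\le2$ and $\partial\ell\ge1$. For the same reason, on $\mathcal D\setminus\mathcal E$ it can be irregular only if $Z\ge\eps N$ or a block after $B_\sigma$ is hasty. At most $2N$ alerts matter while fewer than $\eps N$ blocks have been found. Applying Lemma~\ref{lem:tail} at $B_\sigma$, and at the block that triggers $\mathcal E$, we get
\[
\E[Z;\text{irregular}]\le C_\eps\Pr[\mathcal E]+\big(C_\eps Ne^{-c_0\eps N}+2N^2V\big)\Pr[\mathcal D].
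\]
Choose $N$ large, then $M$ by Lemma~\ref{lem:cont}, and then $\Delta_0$ small. Inequality \eqref{eq:G} becomes
\[
\E\,\partial\Psi\le\beta^2\Delta-\tfrac\gamma8\Pr[\mathcal D]+O(\Delta^2)+C_1\Delta\one_{\text{stale}},
\]
with $C_1=O(1)$. Similarly, $\E\,\partial\ell\ge1-O(\Pr[\mathcal D]+\Delta)$.

\emph{Summing over epochs.} Call an epoch \emph{eventful} on $\mathcal D\cup\mathcal E\cup\mathcal N$. This has probability at most $\Pr[\mathcal D]+O(\Delta)$. An uneventful epoch only appends a nonempty chain to the anchor. So every stale epoch has an eventful one among the $N$ epochs before it. Define
\[
U=\partial\Psi-\kappa\,\partial\ell-C_1\Delta\one_{\text{stale}}+NC_1\Delta\one_{\text{eventful}} .
\]
The sum of $U$ over all epochs so far is at least $\Psi-\kappa\ell$. As long as $\kappa\le2\Delta$, we have
\[
\E\,U\le\beta^2\Delta-\kappa+O(\Delta^2)-\big(\tfrac\gamma8-O(\Delta)\big)\Pr[\mathcal D],
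\]
with constants that do not depend on $C$. This is at most $0$ if $C$ is large and then $\Delta_0$ is small. By Lemma~\ref{lem:tail}, $U$ has bounded conditional second moments. There are at most $n$ epochs, so the strong law for martingales completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost surely, $\alpha n+o(n)$ of the first $n$ blocks are adversarial. Also $\beta-\theta\alpha\ge\gamma/2$. By Proposition~\ref{prop:drift},
\begin{equation}\label{eq:growth}
\ell\ \ge\ \beta n-o_H-o(n)\ \ge\ (\beta-\theta\alpha)n+z-\kappa\ell-o(n)\ \ge\ z+\tfrac\gamma4n-o(n),
\end{equation}
provided $\kappa\le\gamma/4$.

(a) Let $P$ be a proper ancestor of the current anchor, with $|P|\ge j$. By \eqref{eq:secure}, the choices at $P$ and its ancestors can change only in an epoch with $Z\ge\eps|P|$, where $|P|$ is taken at the start of that epoch. Until then, each epoch increases $|P|$ with probability at least $\frac12$. By Lemma~\ref{lem:tail}, the probability of ever seeing a change is at most $\sum_{i\ge j}2C_0e^{-c_0\eps i}$.

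At the $k$th anchor, apply this to the nearest ancestor with $|P|\ge C'\log k$, for a large constant $C'$. By the Borel--Cantelli lemma, for all large $k$ the child of $P$ towards the anchor stays on every honest chain forever. Likewise, the $k$th epoch has $O(\log k)$ blocks. So this child has $O(\log k)$ descendants throughout that epoch. With \eqref{eq:growth}, this proves (a).

(b) Let $P$ be on the limit chain. From some epoch on, all anchors descend from $P$, so every later block outside the branch of $P$ is counted by $z$. A chain that avoids $P$ therefore has length at most $z+O(\log n)$. By \eqref{eq:growth}, it is eventually shorter than the honest chains.

(c) Let $\ell_A$ be the number of adversarial blocks on the chain to the anchor. Since $\beta\ge\theta\alpha$,
\[
\ell_A-\alpha\ell=\beta\ell_A-\alpha(\ell-\ell_A)=\alpha\,o_H-\beta\,o_A+o(n)\le\alpha\Psi+o(n)\le\alpha\kappa\ell+o(n).
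\]
Divide by $\ell$, and use \eqref{eq:growth} and (a).
\end{proof}

\section{The Mining Game and Equilibria}

\subsection{Equilibrium}

Consider pools with powers $m_1,\dots,m_r\le\alpha_0$ that sum to $1$. A strategy is any way of choosing parents and publication times. Delays are set by an arbitrary scheduler that cannot see the future. A pool's utility is the limit inferior of its share of the limit chain.

\begin{corollary}\label{cor:nash}
Let $\Delta\le\Delta_0$, and let all pools mine punctually. No pool, and no coalition of total power at most $\alpha_0$, can gain more than $\frac{31}{27}\Delta+2C\Delta^2$ by deviating. This holds even if the deviators spy on all other pools and take over the scheduler.
\end{corollary}

\begin{proof}
If nobody deviates, Proposition~\ref{prop:drift} with $\alpha=0$ gives $o_H\le(\Delta+C\Delta^2)\ell+o(n)$. So a coalition of power $\alpha$ earns at least $\alpha-\Delta-C\Delta^2$. After a deviation it earns at most the bound of Theorem~\ref{thm:main}(c). Finally, $\alpha(1-\alpha)^2\le\frac4{27}$.
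\end{proof}

\subsection{The Price of Latency}

We now consider an arbitrary fork-choice rule. The honest miners form a continuum, so each honest block has a new finder. Our attacker is mild. It publishes every block within $2\Delta$ of finding it, and it chooses each parent as the rule would have at a time within $\Delta$ of the true one.

\begin{theorem}\label{thm:lower}
Let $0<\alpha<1/2$ and $\Delta\le\zeta\le10^{-3}$. For every fork-choice rule there is such an attacker for which the following holds almost surely. If the limit chain exists and the fraction of orphans among all blocks has limit superior at most $\zeta$, then the attacker's share has limit inferior at least
\[
\alpha+\alpha\big((1-\alpha)^2-7\sqrt\zeta\big)\Delta .
\]
\end{theorem}

\begin{proof}
The attacker will avoid most forks while keeping its blocks nearly indistinguishable from honest ones.

\emph{The attack.} Every block gets a \emph{nominal time} $v$. Its parent is drawn from the rule applied to the common view at time $v$, and it is delivered to all honest miners at time $v+\Delta$. An honest block's nominal time is the time at which it is found. An adversarial block found at time $s$ has nominal time $\phi(s)$, where $\phi$ is increasing and $|\phi(s)-s|\le\Delta$. This is feasible. The view at time $\phi(s)$ contains only blocks of nominal time at most $s$, which the attacker already knows, and delivery takes place during $[s,s+2\Delta]$.

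Put $D=\sqrt\zeta\ge2\Delta$. We define $\phi$ in cycles. A cycle that starts at nominal time $0$ uses the honest blocks found after time $0$ and the adversarial blocks found after time $\Delta$. Let $s_H$ and $s_A$ be the times of the first of each, and put
\[
s_0=\max\{\Delta,\min(s_H,s_A)\}.
\]
Up to time $s_0$, let $\phi(s)=s-\Delta$. The cycle's first block is honest, with nominal time $v_0=s_H$, if $s_H<s_A$. Otherwise it is adversarial, with $v_0=s_A-\Delta$. In both cases $s_0\in[v_0,v_0+\Delta]$. Next, $\phi$ maps $(s_0,v_0+D+\Delta]$ affinely onto $(v_0+\Delta,v_0+D]$. The following cycle starts at nominal time $v_0+D$. The cycles are independent and identically distributed. We ignore the attacker's blocks found before time $\Delta$ in the first cycle.

\emph{What the nominal times reveal.} Condition on $v_0$ and on the type of the first block. On $(v_0+\Delta,v_0+D]$, the honest and adversarial nominal times are independent Poisson processes of rates $\beta$ and $\alpha r$, where
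\[
r=\frac{v_0+D+\Delta-s_0}{D-\Delta}\in\Big[1,\ 1+\frac{4\Delta}D\Big].
\]
A block with nominal time in $(v_0,v_0+\Delta]$ can occur only if both it and the first block are honest. We then say that the cycle has a \emph{collision}.

Consider a configuration of nominal times with no collision and with $k$ blocks after the first. Let $r_A\le r_H$ be the values of $r$ when the first block is adversarial and honest, respectively. The densities of the configuration in these two cases are
\begin{align*}
\alpha e^{-\alpha v_0-\beta(v_0+\Delta)}\cdot e^{-\beta(D-\Delta)-\alpha D}(\beta+\alpha r_A)^k&=\alpha e^{-v_0-D}(\beta+\alpha r_A)^k,\\
\beta e^{-\beta v_0-\alpha(s_0-\Delta)}\cdot e^{-\beta D-\alpha(v_0+D+\Delta-s_0)}(\beta+\alpha r_H)^k&=\beta e^{-v_0-D}(\beta+\alpha r_H)^k .
\end{align*}
Let $q(B)$ be the probability that $B$ is adversarial, given all nominal times. The two densities show that $q(B)\le\alpha$ for a first block. For every block we get $q(B)\le\alpha(1+4\Delta/D)$, and $q(B)=0$ for the blocks of a collision.

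\emph{The attacker's share.} Two colliding blocks are found within $\Delta$ of each other, so neither descends from the other, and one of them is an orphan. A cycle has a collision with probability at least $\beta(1-e^{-\beta\Delta})$, and its expected number of blocks is at most $1+2D$. So the first $n$ blocks contain at least $(\beta^2-3D)\Delta n-o(n)$ collisions.

The tree and the limit chain are generated from the nominal times and independent randomness. Given all of these, the types of blocks in different cycles are still independent, with the same probabilities $q$. Let $O$ be the number of orphans among the first $n$ blocks. By the strong law, the number of adversarial ones is
\[
\sum_{B\text{ orphan}}q(B)+o(n)\le\alpha\Big(1+\frac{4\Delta}D\Big)O-\alpha(\beta^2-3D)\Delta n+o(n).
\]
The attacker has $\alpha n+o(n)$ blocks in all, and $O\le D^2n+o(n)$. So of the $n-O$ blocks on the limit chain, it owns at least $\alpha(n-O)+\alpha(\beta^2-7D)\Delta n-o(n)$.
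\end{proof}

Punctual mining meets the hypothesis with $\zeta=O(\Delta)$. Against this attacker, an epoch consists of a single block that extends the anchor, unless a block is found within $\Delta$ of its start or within $V+2\Delta$ after $B_1$. This exception has probability $O(\Delta)$, and Lemma~\ref{lem:tail} bounds its cost. Thus, among rules whose orphan rate against mild attackers vanishes as $\Delta\to0$, the best guarantee on the attacker's share is
\[
\alpha+\alpha(1-\alpha)^2\Delta+o(\Delta).
\]

\section{Discussion}\label{sec:discussion}

The defender of~\cite{insightful} learns about hidden blocks through a spy. Our results show that when the defenders follow a common rule, the arrival times of published blocks are information enough. This remains true when no two miners observe the same times.

Several questions are left open. Our ratio $W/\Delta$ is more than exponential in $N$, so $\Delta_0$ is far below any realistic value. It would be valuable to reach the same guarantee with practical constants, or to find the best chain quality for each fixed $\lambda\Delta$. We also assume a constant block rate, equal rewards for all blocks, and miners that stay online. By Theorem~\ref{thm:main}(b), an observer who sees only chain lengths eventually agrees with the miners, but we have not analysed miners that join late. Finally, our equilibrium is approximate. Theorem~\ref{thm:lower} rules out exactly proportional revenue for rules that waste few blocks, but it does not rule out an exact equilibrium with slightly unequal shares.

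\begin{thebibliography}{99}\small
\bibitem{nakamoto} S. Nakamoto. Bitcoin: A peer-to-peer electronic cash system. 2008.
\bibitem{ES} I. Eyal and E. G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. \emph{Financial Cryptography}, 2014.
\bibitem{insightful} M. Zhang, Y. Li, J. Li, C. Kong and X. Deng. Insightful mining equilibria. arXiv:2202.08466, 2022.
\bibitem{MPT} M. Mueller-Frank, M. Pan and O. Tamuz. Decentralized equilibrium for Bitcoin mining. arXiv:2604.06092, 2026.
\bibitem{SSZ} A. Sapirshtein, Y. Sompolinsky and A. Zohar. Optimal selfish mining strategies in Bitcoin. \emph{Financial Cryptography}, 2016.
\bibitem{KKKT} A. Kiayias, E. Koutsoupias, M. Kyropoulou and Y. Tselekounis. Blockchain mining games. \emph{ACM EC}, 2016.
\bibitem{SNS} A. Sakurai, T. Nakai and K. Shudo. Near-tight theoretical bounds for incentive compatibility in Bitcoin mining. arXiv:2607.24415, 2026.
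\bibitem{heilman} E. Heilman. One weird trick to stop selfish miners: Fresh bitcoins, a solution for the honest miner. \emph{Financial Cryptography Workshops}, 2014.
\bibitem{PoP} R. Zhang and B. Preneel. Publish or perish: A backward-compatible defense against selfish mining in Bitcoin. \emph{CT-RSA}, 2017.
\bibitem{metrics} R. Zhang and B. Preneel. Lay down the common metrics: Evaluating proof-of-work consensus protocols' security. \emph{IEEE S\&P}, 2019.
\bibitem{fruit} R. Pass and E. Shi. FruitChains: A fair blockchain. \emph{PODC}, 2017.
\bibitem{colordag} I. Abraham, D. Dolev, I. Eyal and J. Y. Halpern. Colordag: An incentive-compatible blockchain. arXiv:2308.11379, 2023.
\bibitem{rich} A. Sakurai and K. Shudo. The rich get richer in Bitcoin mining induced by blockchain forks. arXiv:2506.13360, 2025.
\bibitem{ghost} Y. Sompolinsky and A. Zohar. Secure high-rate transaction processing in Bitcoin. \emph{Financial Cryptography}, 2015.
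\bibitem{bahack} L. Bahack. Theoretical Bitcoin attacks with less than half of the computational power. arXiv:1312.7013, 2013.
\bibitem{decor} P. Camacho and S. D. Lerner. DECOR+LAMI: A scalable blockchain protocol. 2016.
\bibitem{BM} R. S. Boyer and J S. Moore. MJRTY: A fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.
\bibitem{GKL} J. Garay, A. Kiayias and N. Leonardos. The Bitcoin backbone protocol: Analysis and applications. \emph{EUROCRYPT}, 2015.
\bibitem{PSS} R. Pass, L. Seeman and a. shelat. Analysis of the blockchain protocol in asynchronous networks. \emph{EUROCRYPT}, 2017.
\bibitem{dembo} A. Dembo, S. Kannan, E. N. Tas, D. Tse, P. Viswanath, X. Wang and O. Zeitouni. Everything is a race and Nakamoto always wins. \emph{ACM CCS}, 2020.
\bibitem{ouroboros} A. Kiayias, A. Russell, B. David and R. Oliynykov. Ouroboros: A provably secure proof-of-stake blockchain protocol. \emph{CRYPTO}, 2017.
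\bibitem{BW} M. Bahrani and S. M. Weinberg. Undetectable selfish mining. \emph{ACM EC}, 2024.
\end{thebibliography}

\appendix

\section{Continuity of the Credits}\label{app:cont}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Fix the parent $P$. Primes refer to the second miner, and implied constants depend only on $N$. Arrival times differ by at most $\Delta$, and so do the values of $a_P$ and of $\min(a_P,f_P)$. Hence $|\tau(B)-\tau'(B)|\le3\Delta$ and $\nu'(s)\le\nu(s+3\Delta)$. Shifting the window in Step 2 gives $w'(B)\ge w(B)-6\omega(1)/M$, and the same holds with the miners exchanged.

For each miner, at most $N$ blocks have positive weight. Take any set of descendants and any times $s,s'$ with $|s-s'|\le3\Delta$, or $s=s'=\infty$. The weight that this set casts up to $s$ for the first miner, and up to $s'$ for the second, then differ by $O(1/M)$. Writing $E_X=|L(\tau(X))-L'(\tau'(X))|$, we get
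\begin{equation}\label{eq:acc}
|S_X(s)-S'_X(s')|\le KE_X+O(1/M)
\end{equation}
whenever both accounts are open.

It remains to bound $E_X$. Suppose by symmetry that $L(\tau(X))>L'(\tau'(X))$. Then $L(\tau(X))=S_Y(\tau(X))>0$ for some child $Y$ with $\tau(Y)<\tau(X)$, and $Y$ has positive weight by (F2). If $\tau'(Y)\ge\tau'(X)$, the account of $Y$ has been open for at most $6\Delta$ at time $\tau(X)$, so $E_X=O(1/M)$. Otherwise $L'(\tau'(X))\ge S'_Y(\tau'(X))$, and \eqref{eq:acc} gives $E_X\le KE_Y+O(1/M)$.

This recursion moves to a child that is strictly earlier for both miners and has positive weight for one of them. So it stops within $2N$ steps, and $E_X=O(1/M)$. Now apply \eqref{eq:acc} with $s=s'=\infty$.
\end{proof}

\section{Detailed Analysis of Regular Epochs}\label{app:regular}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
The claims concern only the state at the end of the epoch, so we may assume that nothing is found or published afterwards. All honest blocks of the epoch descend from $T$, and $T$ has fewer than $N$ descendants. At the end, $Q^+$ has a positive score in every view, so
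\begin{equation}\label{eq:alive}
c(Q^+)>-N .
\end{equation}
In particular, if Lemma~\ref{lem:lock} applies to a child of a path block $Q$, that child is $Q^+$.

\medskip\noindent\textbf{(1) Timing.} Call $B_1$ and $B_2$ \emph{twins} if both are children of $T$ and $B_2$ is hasty. If $B_2$ is hasty and they are not twins, then each of them that descends from $T$ and is published when $B_2$ is found satisfies Lemma~\ref{lem:lock}(a). So if either is honest, it is on the path. Every other honest block that is not a twin is \emph{isolated}: it is not hasty, and no block is found in the following $V$ units of time.

Let $H$ be an honest block, isolated or a twin, found at time $t$. Its \emph{companions} are the other blocks of the epoch published in $(t-V,t+V)$. Apart from the two blocks of a natural fork, companions are adversarial. No block is a companion of two such honest blocks. Indeed, the companions of an isolated block are published after it is found, which is at least $V$ after any earlier honest block.

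Suppose that $H$ hangs off $Q$. Call $H$ \emph{opening} if it is a twin, or if before time $t$ no descendant of $Q$ is published and no guard of $Q$ has two published children. Otherwise call it \emph{ordinary}.

\medskip\noindent\textbf{(2) Ordinary blocks.} \emph{If $H$ is ordinary, then $Q^+$ was not published before $t$, and some companion of $H$ hangs off $Q$.}

We work at $Q$, in the final view of the finder of $H$. Since $H$ is not hasty, $Q$ is quiet at $t$. Moreover, either $Q$ has a settled descendant or $f_Q\le t-V+\Delta$. In both cases, blocks that arrive from time $t$ on have $\tau=a$. Put $w=w(H)\ge256N^2$. By (F2), the total weight cast after $t$ is at most $Nw$.

Let $X$ be the child of $Q$ whose branch contains $H$. As in the proof of Lemma~\ref{lem:lock}(c), we have $S_X(t)\ge-N$. By (F1), every other account opened before $t$ is at most $N$ at time $t$. If $Q^+$ was published before $t$, then
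\[
c(Q^+)\le N-Kw+Nw<-N,
\]
which contradicts \eqref{eq:alive}.

So $s=\tau(Q^+)\ge t$. Suppose that no companion hangs off $Q$. Then all weight cast during $[t,t+W]$ comes from $H$ or from the branch of $Q^+$. If $s>t+W$, Lemma~\ref{lem:crit} gives $c(Q^+)\le-3N$. Otherwise put $y=(s-t)/W$. Only $H$ casts weight during $[t,s]$, so $L(s)\ge yw-N$, and
\[
c(Q^+)\le-K(yw-N)-K(1-y)w+Nw=KN-Nw<-N .
\]
Both cases contradict \eqref{eq:alive}.

\medskip\noindent\textbf{(3) Opening blocks.} If $H$ is opening, it is a child of $Q$, and no descendant of $Q$ is published before $t-\Delta$. (If $H=B_2$ is a twin, its finder had not yet received $B_1$.) For twins the epoch is fresh. So $H$ satisfies all hypotheses of Lemma~\ref{lem:lock}(b), except possibly the one about coins.

In a natural fork, that lemma applies to the twin that beats the other. This twin is $T^+$, and by (2) no later honest block hangs off $T$. This proves (a).

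Outside a natural fork, at most one opening block hangs off $Q$. Suppose that there is one, $H$, and that none of its companions hangs off $Q$. The only other child that can be published before $t+V$ is then $Q^+$. Since $H\ne Q^+$, Lemma~\ref{lem:lock}(b) shows that $Q^+$ is published before $t+V$ and beats $H$. By (2), no later honest block hangs off $Q$, so $o_H(Q)=1$.

If in addition $o_A(Q)=0$, then $H$ and its adversarial companion $Q^+$ are the only children of $Q$. Either $H$ was found second, or the two are twins. In both cases there was a duel at $Q$, and it was won.

In every other situation, each honest block that hangs off $Q$ has its own adversarial companion that hangs off $Q$. This proves (c) and (d).

\medskip\noindent\textbf{(4) Duels.} Consider a duel at $Q$. If the second child is hasty, the two children are twins and $Q=T$. Otherwise, at the time of the duel, each block after $T$ on the chain to $Q$ is settled and is the only published child of its parent. By Lemma~\ref{lem:lock}(a), $Q$ is on the path.

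Suppose that the duel is lost, and let $H$ be the honest child. If the children are twins, Lemma~\ref{lem:lock}(b) applies to $H$. If they are not twins and $H$ was found first, Lemma~\ref{lem:lock}(a) applies. If they are not twins and $H$ was found second, then $H$ is isolated. The adversarial child was unpublished at that time, since otherwise it would have been settled and the finder would have moved to it. So Lemma~\ref{lem:lock}(b) applies again.

In all cases $Q^+=H$, and the adversarial child hangs off $Q$. No honest descendant of $Q$ precedes $H$, and by (2) no later one hangs off $Q$. This proves (b).
\end{proof}

\end{document}
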